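\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator*{\res}{Res}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Quantum-classical duality for five-vertex and Goldfish models\\
via orthogonality of Baxter polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorsky, Vasilyev and Zotov proved that the integrals of motion of the rational and trigonometric Goldfish models become monomials in the twists, or vanish, when the velocities are replaced by Bethe eigenvalues of the higher rank five-vertex model and of the multispecies TASEP respectively. We give a short proof of both theorems. The integrals of motion are moment determinants of the measure which places the velocity of each particle at its position. By the residue theorem, the Baxter polynomials of all nesting levels are orthogonal for this measure. In the basis which they provide, the moment matrix is triangular up to the order of its rows, and its pivots are the twists up to sign. No induction, limit or multivariable identity between levels is needed.
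\end{abstract}

\section{Introduction}

Quantum-classical (QC) duality describes the spectrum of an inhomogeneous spin chain through a classical many-body system. One takes the inhomogeneities as positions and the eigenvalues of the non-local Hamiltonians as velocities. The classical integrals of motion then depend only on the twists and on the numbers of Bethe roots.

For the XXX and XXZ chains the classical partner is the Ruijsenaars-Schneider model. The proofs in \cite{GZZ,BLZZ} descend through the nested Bethe ansatz using a determinant identity between two neighbouring levels. Motegi and Ohkawa \cite{MO} identified these identities with source identities of Kajihara-Noumi type and gave several derivations of them. Other proofs use $q$-opers \cite{KSZ} or, for the XXX chain, the modified KP hierarchy \cite{Z}.

At infinite coupling the Ruijsenaars-Schneider model turns into the Goldfish model \cite{C,R}, and its Lax matrix degenerates. The duality for this case was established by Gorsky, Vasilyev and Zotov \cite[Theorems 1 and 2]{GVZ}, and theirs is the only earlier proof known to us. For each model it has four stages: the case without Bethe roots, cancellation of poles at coinciding coordinates, a two-level identity proved by induction on the number of roots, and descent through the levels. Here we replace all four stages by two observations.
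\begin{itemize}
\item The Bethe equations say that certain residues cancel in pairs. Adding up these residues gives orthogonality relations for the Baxter polynomial of any level, directly in terms of the original positions and velocities.
\item The Goldfish Hamiltonians are minors of a moment matrix. The orthogonality relations bring this matrix to triangular form, so all the minors can be read off at once.
\end{itemize}
The only results used without proof are the Cauchy-Binet formula, the Vandermonde determinant and the residue theorem in one variable.

The individual tools are well known. The Hankel form of the rational Goldfish Hamiltonians is a case of Heine's formula, and it appears in Feh\'er's work on Toda duality \cite{F}. Toeplitz determinants and Laurent orthogonal polynomials play the same role for the relativistic Toda chain \cite{KMZ,CKV}. Reading Bethe equations as cancellation of poles goes back to Baxter. Evaluating Hankel minors, including the vanishing ones, through the denominators of a continued fraction is a classical method, see \cite{GL,H}. A related formula of Kostant and Rietsch expresses the quantum parameters of flag varieties through minors \cite{Ri}. Our contribution is to recognize the nested Baxter polynomials as the orthogonal polynomials of the dual particles and to deduce the duality from this.

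Sections 2 and 3 introduce the classical and the quantum models. Both theorems are proved in Section 4. Coinciding and zero Bethe roots are treated in the Appendix.

\section{Classical Goldfish models}

Consider $N$ particles with positions $q_i$ and velocities $\dot q_i$. Put $z_i=q_i$ in the rational case and $z_i=e^{q_i}$ in the trigonometric case; the $z_i$ are distinct. For a function $f(x)$ define
\begin{equation}\label{av}
\av{f}=\sum_{i=1}^N \dot q_i\,f(z_i)\,.
\end{equation}
Below $1\le k\le N$, the set $I$ runs over the $k$-element subsets of $\{1,\dots,N\}$, and $p_r(x)$ is an arbitrary monic polynomial of degree $r$.

\subsection{Rational model}
The integrals of motion are
\begin{equation}\label{HR}
H_k^{\rm R}=(-1)^{\frac{k(k-1)}2}\sum_{I}\ \prod_{i\in I}\dot q_i
\prod_{\substack{i,j\in I\\ i<j}}(q_i-q_j)^2\,.
\end{equation}
The $k\times k$ matrix $\av{p_r\,x^s}$, $0\le r,s<k$, is the product of the rectangular matrices $\big(p_r(z_i)\,\dot q_i\big)_{r,i}$ and $(z_i^s)_{i,s}$. Their maximal minors are Vandermonde determinants, multiplied by $\prod_{i\in I}\dot q_i$ in the first case. So the Cauchy-Binet formula gives
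\begin{equation}\label{hankel}
H_k^{\rm R}=(-1)^{\frac{k(k-1)}2}\det_{0\le r,s<k}\av{p_r\,x^s}\,.
\end{equation}

\subsection{Trigonometric model}
The integrals of motion are
\begin{equation}\label{HT}
H_k^{\rm T}=(-1)^{\frac{k(k-1)}2}\sum_{I}\ \prod_{i\in I}\dot q_i
\prod_{\substack{i,j\in I\\ i<j}}4\sinh^2\frac{q_i-q_j}{2}\,.
\end{equation}
Since $-4\sinh^2\frac{q_i-q_j}2=(z_j-z_i)(z_j^{-1}-z_i^{-1})$, the same computation gives
\begin{equation}\label{toeplitz}
H_k^{\rm T}=\det_{0\le r,s<k}\av{p_r\,x^{-s}}\,.
\end{equation}

\section{Five-vertex models of higher rank}

We recall the Bethe ansatz formulas of \cite[Section 6]{GVZ}, in terms of which the theorems are stated. The ${\rm GL}(n)$ chain has inhomogeneities $z_1,\dots,z_N$ and twists $V_1,\dots,V_n$. Fix integers
$$N=M_0\ge M_1\ge\dots\ge M_{n-1}\ge M_n=0\,.$$
The Bethe roots of level $b$ are $\mu^b_1,\dots,\mu^b_{M_b}$, and level $0$ consists of the points $\mu^0_i=z_i$. The Baxter polynomials are
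\begin{equation}
Q_b(x)=\prod_{l=1}^{M_b}(x-\mu^b_l)\,,\qquad b=0,\dots,n\,.
\end{equation}
Neighbouring levels are disjoint, so that the Bethe equations make sense. As usual, the roots within one level are distinct. This convention is also used in \cite{GVZ} and cannot be dropped, see the Appendix.

\subsection{Rational five-vertex model}
\paragraph{Bethe ansatz.} The eigenvalues of the non-local Hamiltonians are
\begin{equation}\label{hR}
h_i=V_1\prod_{j\ne i}\frac1{z_i-z_j}\prod_{l=1}^{M_1}\frac1{\mu^1_l-z_i}\,,
\end{equation}
where each root $y=\mu^b_j$, $1\le b\le n-1$, satisfies
\begin{equation}\label{BR}
V_b\prod_{l=1}^{M_{b-1}}\frac1{y-\mu^{b-1}_l}
=(-1)^{M_b-1}\,V_{b+1}\prod_{l=1}^{M_{b+1}}\frac1{\mu^{b+1}_l-y}\,.
\end{equation}

\paragraph{Residue form.} Put
\begin{equation}\label{wR}
w_b(x)=\frac{(-1)^{M_b}\,V_b}{Q_{b-1}(x)\,Q_b(x)}\,,\qquad b=1,\dots,n\,.
\end{equation}
These are the summands of the transfer matrix eigenvalue. Formula (\ref{hR}), and equation (\ref{BR}) multiplied by $(-1)^{M_b}/Q_b'(y)$, read
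\begin{equation}\label{res}
\res_{x=z_i}w_1=h_i\,,\qquad\qquad
\res_{x=\mu^b_j}w_b=-\res_{x=\mu^b_j}w_{b+1}\,.
\end{equation}

\subsection{Trigonometric five-vertex model (multispecies TASEP)}
\paragraph{Bethe ansatz.} The eigenvalues are
\begin{equation}\label{hT}
h_i=V_1\prod_{j\ne i}\frac{z_j}{z_j-z_i}\prod_{l=1}^{M_1}\frac{z_i}{z_i-\mu^1_l}\,,
\end{equation}
where each root $y=\mu^b_j$, $1\le b\le n-1$, satisfies
\begin{equation}\label{BT}
V_b\prod_{l=1}^{M_{b-1}}\frac{\mu^{b-1}_l}{\mu^{b-1}_l-y}
=(-1)^{M_b-1}\,V_{b+1}\prod_{l\ne j}\frac{\mu^b_l}{y}\,
\prod_{l=1}^{M_{b+1}}\frac{y}{y-\mu^{b+1}_l}\,.
\end{equation}
The roots are now multiplicative variables, and we take them to be non-zero. The Appendix reduces the case of a zero root to this one.

\paragraph{Residue form.} Put
\begin{equation}\label{wT}
w_b(x)=-\frac{V_b}{x}\prod_{l=1}^{M_{b-1}}\frac{\mu^{b-1}_l}{\mu^{b-1}_l-x}\,
\prod_{l=1}^{M_b}\frac{x}{x-\mu^b_l}\,,\qquad b=1,\dots,n\,.
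\end{equation}
Formula (\ref{hT}), and equation (\ref{BT}) multiplied by $\prod_{l\ne j}y/(y-\mu^b_l)$, are again exactly (\ref{res}).

\section{Quantum-classical duality}

The same polynomials $p_r$ serve both models. The intervals $J_a=\{M_a,\dots,M_{a-1}-1\}$, $a=1,\dots,n$, some of which may be empty, partition $\{0,\dots,N-1\}$. We choose
\begin{equation}\label{p}
p_r(x)=x^{\,r-M_a}\,Q_a(x)\qquad\text{for } r\in J_a\,.
\end{equation}
This polynomial is monic of degree $r$.

\subsection{Duality in the rational case}

\begin{theor}[{\cite[Theorem 1]{GVZ}}]\label{th1}
Let $z_i=q_i$ and $\dot q_i=h_i$, where $h_i$ is given by (\ref{hR}) and the Bethe roots solve (\ref{BR}). Then for $k=1,\dots,N$
\begin{equation}\label{T1}
H_k^{\rm R}=
\begin{cases}
\displaystyle\prod_{a=c+1}^nV_a^{M_{a-1}-M_a}\,,& k=M_c \text{ for some } 0\le c\le n-1\,,\\[3ex]
0\,,&\text{otherwise.}
\end{cases}
\end{equation}
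\end{theor}

\begin{example}
Let $n=2$, $N=3$, $M_1=1$, so that $(p_0,p_1,p_2)=(1,Q_1,xQ_1)$. The lemma below gives
$$
\big(\av{p_r\,x^s}\big)=\begin{pmatrix}V_2&*&*\\0&0&-V_1\\0&-V_1&*\end{pmatrix}.
$$
By (\ref{hankel}), $H^{\rm R}_1=V_2$, $H^{\rm R}_2=0$ and $H^{\rm R}_3=V_1^2V_2$.
\end{example}

\subsubsection*{\underline{Auxiliary Lemma}}

\begin{lemma}\label{L1}
In the setting of Theorem \ref{th1}, let $M_a<M_{a-1}$. Then
\begin{equation}
\av{x^mQ_a}=
\begin{cases}
0\,,&0\le m<M_{a-1}-1\,,\\
(-1)^{M_a}V_a\,,&m=M_{a-1}-1\,.
\end{cases}
\end{equation}
\end{lemma}

\noindent\underline{\em Proof:}\quad
Put $f=x^mQ_a$. The finite poles of $fw_b$ lie on the levels $b-1$ and $b$. Add up all finite residues of the functions $fw_1,\dots,fw_a$. By (\ref{res}), level $0$ contributes $\av f$, and on each level $1\le b<a$ the residues of $fw_b$ and $fw_{b+1}$ cancel. Level $a$ contributes nothing, because $Q_a$ divides $f$. The total is therefore $\av f$.

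By the residue theorem, the total is also the coefficient of $x^{-1}$ in the expansion of $fw_1+\dots+fw_a$ at infinity. There
$$
fw_b=(-1)^{M_b}V_b\;x^{(m-M_{b-1})+(M_a-M_b)}\big(1+O(x^{-1})\big)\,.
$$
The first bracket in the exponent is at most $-1$. The second is negative for $b<a$ and zero for $b=a$. So $x^{-1}$ occurs only for $b=a$ and $m=M_{a-1}-1$, with coefficient $(-1)^{M_a}V_a$. $\blacksquare$

\subsubsection*{\underline{Proof of Theorem \ref{th1}}}

Let $\sigma$ be the permutation which reverses each interval: $\sigma(r)=M_a+M_{a-1}-1-r$ for $r\in J_a$. By (\ref{p}) and Lemma \ref{L1}, for $r\in J_a$
\begin{equation}\label{rows}
\av{p_r\,x^s}=0\quad\text{if } 0\le s<\sigma(r)\,,\qquad\qquad
\av{p_r\,x^{\sigma(r)}}=(-1)^{M_a}V_a\,.
\end{equation}
If $M_a<k<M_{a-1}$ for some $a$, then $\sigma(M_a)\ge k$. The row $r=M_a$ in (\ref{hankel}) is then zero, and $H_k^{\rm R}=0$.

If $k=M_c$, then $\sigma$ permutes $\{0,\dots,k-1\}=\bigcup_{a>c}J_a$. Reordering the rows by $\sigma$ makes the matrix upper triangular. Hence
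$$
\det_{0\le r,s<k}\av{p_r\,x^s}=(-1)^{\epsilon}\prod_{a>c}V_a^{|J_a|}\,,\qquad
\epsilon=\sum_{a>c}\binom{|J_a|}{2}+\sum_{a>c}M_a|J_a|\,,
$$
where the first sum comes from the sign of $\sigma$ and the second from the signs in (\ref{rows}). The first sum counts the pairs in $\{0,\dots,k-1\}$ lying in one interval, and the second counts the pairs lying in different intervals. So $\epsilon=k(k-1)/2$, and (\ref{hankel}) gives (\ref{T1}). $\blacksquare$

\subsection{Duality in the trigonometric case (TASEP)}

\begin{theor}[{\cite[Theorem 2]{GVZ}}]\label{th2}
Let $z_i=e^{q_i}$ and $\dot q_i=h_i$, where $h_i$ is given by (\ref{hT}) and the Bethe roots solve (\ref{BT}). Then for $k=1,\dots,N$
\begin{equation}\label{T2}
H_k^{\rm T}=\prod_{a=1}^nV_a^{[M_{a-1}]_k-[M_a]_k}\,,\qquad [M]_k=\min(M,k)\,.
\end{equation}
\end{theor}

\subsubsection*{\underline{Auxiliary Lemma}}

\begin{lemma}\label{L2}
In the setting of Theorem \ref{th2}, let $M_a<M_{a-1}$. Then
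\begin{equation}
\av{x^{m-M_a}Q_a}=
\begin{cases}
V_a\,,&m=0\,,\\
0\,,&0<m<M_{a-1}\,.
\end{cases}
\end{equation}
\end{lemma}

\noindent\underline{\em Proof:}\quad
Put $f=x^{m-M_a}Q_a$. Exactly as in Lemma \ref{L1}, relations (\ref{res}) show that the residues of $fw_1,\dots,fw_a$ at the points $x\ne0,\infty$ add up to $\av f$. By (\ref{wT}),
$$
fw_b=O\big(x^{m-1-M_{b-1}}\big)\quad\text{as } x\to\infty\,,\qquad
fw_b=O\big(x^{m-1+M_b-M_a}\big)\quad\text{as } x\to0\,.
$$
The first exponent is at most $-2$, so there is no residue at infinity. The second is non-negative unless $b=a$ and $m=0$. In that case $fw_a=-V_a\,Q_{a-1}(0)/\big(xQ_{a-1}(x)\big)$, which has residue $-V_a$ at zero. The sum of all residues vanishes, and the claim follows. $\blacksquare$

\subsubsection*{\underline{Proof of Theorem \ref{th2}}}

Let $r\in J_a$ and $0\le s\le r$. Lemma \ref{L2} with $m=r-s$ gives $\av{p_r\,x^{-s}}=V_a\delta_{rs}$. So the matrix in (\ref{toeplitz}) is upper triangular. Its diagonal contains $V_a$ once for each $r\in J_a$ with $r<k$, that is $[M_{a-1}]_k-[M_a]_k$ times. This is (\ref{T2}). $\blacksquare$

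\section{Conclusion}

The proof gives a classical meaning to the Bethe roots of every level. The positions and velocities of the Goldfish particles define the functional (\ref{av}), and the Bethe roots are zeros of its orthogonal polynomials. The twists are, up to sign, the normalization constants in the orthogonality relations. The vanishing Hamiltonians in Theorem \ref{th1} correspond to the gaps in the sequence of degrees $M_a$. The twists were arbitrary throughout, and the restriction $N\ge n$ made in \cite{GVZ} was not used.

\section*{Appendix: coinciding and zero Bethe roots}

\paragraph{Coinciding roots.}
The proof in \cite{GVZ} needs distinct roots within each level, since the functions $F_i$ in its Propositions 1 and 2 have the differences of these roots in their denominators. Without this convention both statements are false. Take $n=N=M_1=2$.
\begin{itemize}
\item The data $z=(0,1)$, $\mu^1=(2,2)$, $V=(4,-2)$ satisfy (\ref{BR}). They give $h=(-1,4)$ and $H^{\rm R}_1=3\ne0$.
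\item The data $z=(1,2)$, $\mu^1=(3,3)$, $V=(2,-2)$ satisfy (\ref{BT}). They give $h=(1,-8)$ and $H^{\rm T}_1=-7\ne V_2$.
\end{itemize}
For multiple roots the natural form of the Bethe equations is that $w_b+w_{b+1}$ is regular at the roots of level $b$. Under this condition the residues of $fw_b$ and $fw_{b+1}$ still cancel, so the proofs of Section 4 apply unchanged.

\paragraph{Zero roots in the trigonometric case.}
Let $c\ge1$ be the first level containing the root $0$, and let $d$ be the last non-empty level. Equation (\ref{BT}) makes sense at $y=0$ only if $M_c=1$, so $M_c=\dots=M_d=1$. On these levels the right-hand side of each equation (\ref{BT}) is the left-hand side of the next. The first left-hand side is $V_c$ and the last right-hand side is $V_{d+1}$. Hence $V_c=V_{d+1}$.

The zero root enters the equations of level $c-1$, or (\ref{hT}) if $c=1$, through a factor equal to $1$. Deleting the roots of levels $c,\dots,d$ therefore leaves a solution with non-zero roots and the same $h_i$. On the right-hand side of (\ref{T2}) this deletion replaces one factor $V_{d+1}$ by $V_c$, which does not change its value. So Theorem \ref{th2} holds in this case too.

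\end{document}
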